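# On Stable Vertex Covers and Node-Stable Projections for Hypergraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of covering a $k$-uniform hypergraph with few nodes, by a rule whose output changes little when one node is added or removed. Such rules underlie node-private algorithms and Lipschitz continuous optimization. For graphs, the approximation ratio and the sensitivity can both be constant, and the extension to hypergraphs has been open. We show that it fails for every $k\ge3$. On $n$ nodes, one of the two quantities must be at least $\exp((\log n)^{1/4-o(1)})$, even if sensitivity is averaged over the removed node and running time is unlimited. Conversely, repeated reweighting by local Hájek projections makes the ratio and the average sensitivity both $\exp(O(\sqrt{\log n}))$. The lower bound also rules out polylogarithmic loss for node-deleting privacy projections and for Lipschitz continuous set cover.

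## 1 Introduction

Many algorithms are private only on data that satisfy a promise. In node differential privacy (DP), the usual promise is a bound on the maximum degree. It is usually removed by a *projection*: a map that leaves conforming inputs alone, repairs all others, and changes little when one node changes [3, 10]. In its purest form, the task is to delete a small set of nodes that meets every edge, and to choose this vertex cover stably. Related tasks arise in outlier filtering [16], in sensitivity analysis [12, 17], and in history-independent dynamic algorithms [6].

For graphs the task is well understood. Censor-Hillel et al. [6] obtain constant sensitivity under node updates, and Kumabe and Yoshida [12] give a 2-approximation with a constant Lipschitz bound. Aden-Ali et al. [1] construct node-stable projections for graphs, on which Bobocea and Smith [4] base a node-private gradient descent.

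Much less is known when a record involves three or more people, as in multi-user training data [9]. Aden-Ali et al. state the extension of their results to hypergraphs as an open problem. The set cover guarantees of [12] deteriorate with the size of the sets or of the instance, even if each element lies in three sets. The lower bounds of Fleming and Yoshida [8] come from PCP constructions, and for vertex cover they concern ratios close to 1. To our knowledge, nothing excluded a constant ratio together with constant sensitivity.

Our starting point is the estimator of Chaudhuri, Loh, Pandey and Sarkar [7], which builds on Sealfon and Ullman [15]. It weights each index by its *local Hájek projection*, and gives each tuple the smallest weight among its indices. We adapt this idea to arbitrary hypergraphs and bound what any rule can achieve.

**Contributions.**

1. For every $k\ge3$, we prove that no algorithm has both polylogarithmic approximation ratio and polylogarithmic average node sensitivity (Theorem 2). So the graph guarantee does not extend to hypergraphs.
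2. We give an almost linear-time algorithm for which both quantities are $\exp(O_k(\sqrt{\log n}))$ (Theorem 1). The optimum is therefore $\exp((\log n)^{\Theta(1)})$.
3. We rule out two kinds of hypergraph analogue of node-stable projections. Node-deleting projections lose a super-polylogarithmic factor in privacy (Corollary 2). Projections that hide a node from the rest of their output must multiply the degree bound by $\Omega_k(\epsilon^{-(k-2)})$ (Proposition 2).

| Input | Change | Ratio and sensitivity | Source |
|---|---|---|---|
| Graph | any node | both $O(1)$ | [6] |
| $k$-uniform | any one edge | both $O(k)$ | [6], via the line graph |
| $k$-uniform | random node | both $\exp(O_k(\sqrt{\log n}))$ | Theorem 1 |
| $k$-uniform, $k\ge3$ | random node | one is at least $\exp((\log n)^{1/4-o(1)})$ | Theorem 2 |

*Table 1: Stable vertex cover. The last row also applies to worst-case node changes.*

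Section 2 fixes definitions, and Section 3 examines existing tools. Section 4 contains the two main theorems, Section 5 their applications, and Section 6 what remains open.

## 2 Background and setting

### 2.1 Covers and sensitivity

Inputs are simple $k$-uniform hypergraphs $H$ with $V(H)\subseteq[n]$, where $n$ is public and $k$ is fixed. We write $H-z$ for $H$ without the node $z$ and its edges, and $\tau(H)$ for the size of a smallest vertex cover.

A *deletion rule* is a randomized map $H\mapsto Y(H)\subseteq V(H)$. Let $y(H)\in[0,1]^n$ be its vector of deletion probabilities. The rule is an *$L$-approximation* if $Y(H)$ is always a cover and $\mathbb E|Y(H)|\le L\,\tau(H)$. It has *average sensitivity* at most $L$ if, for every $H$,

$$\sum_{z\in V(H)}\|y(H)-y(H-z)\|_1\le L\,|V(H)|.$$

It has *worst-case sensitivity* at most $L$ if every summand is at most $L$. In that case, removing the nodes of a set $T$ one at a time gives

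$$\mathbb E|Y(H)|\le \mathbb E|Y(H-T)|+L|T|. \tag{1}$$

Sensitivity is often defined through the earth mover's distance between outputs [17]. That distance is at least $\|y(H)-y(H-z)\|_1$, with equality for our algorithm. Both theorems therefore hold under either definition.

### 2.2 Node privacy

Two random variables are $(\epsilon,\delta)$-indistinguishable if each event has probability under either one at most $e^\epsilon$ times its probability under the other, plus $\delta$. An algorithm $A$ is $(\epsilon,\delta)$-node-DP if $A(H)$ and $A(H-z)$ are always $(\epsilon,\delta)$-indistinguishable. We omit $\delta$ when it is zero. Nodes are records, so the node set is part of the input.

### 2.3 Hájek projections

For edge weights $w$ and a set $I$ of nodes, define the *load* $w(I)=\sum_{e\supseteq I}w_e$. Up to normalization, $w(\{i\})$ is the local Hájek projection of [7] for the kernel $w$.

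The lower bound uses the classical Hájek projection, the best approximation of a function by a sum of one-variable functions. Only this projection contributes to covariances with linear forms, and it is controlled by total influence.

**Lemma 1.** Let $\xi$ be uniform on $[-1,1]^q$, let $F$ be continuously differentiable, and let $\rho=\sum_u\rho_u\xi_u$. Then
$$|\mathbb E[\rho F]|\le\max_u|\rho_u|\cdot\sum_u\mathbb E|\partial_uF|.$$

*Proof.* Integration by parts gives $\mathbb E[\xi_uF]=\mathbb E\big[\tfrac{1-\xi_u^2}{2}\,\partial_uF\big]$. ∎

## 3 Off-the-shelf tools and a first lower bound

**Proposition 1** ([6]). Build a maximal independent set of a graph greedily, in a uniformly random order. Inserting or deleting any one node, with its edges, changes the membership of $O(1)$ nodes in expectation.

The complement of this set is a cover with worst-case sensitivity $O(1)$. It is empty on edgeless graphs, so by (1) it is an $O(1)$-approximation.

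For a hypergraph, one can apply Proposition 1 to the line graph and output the nodes of the resulting maximal matching. This is a $k$-approximation that is stable under a change of one edge. A node, however, may lie in arbitrarily many edges.

One might instead drop individual edges and use noise to hide each node from the rest of the output. For $k\ge3$, this forces a multiplicative loss in the degree.

**Proposition 2.** Let $k\ge3$, $\epsilon\le1/k$ and $\delta\le\epsilon/10$, and let $n$ be large enough. Let $P$ output a random subhypergraph of its input. Suppose that:

- $P(H)=H$ with probability at least $9/10$ whenever $H$ has maximum degree at most $D$;
- $P(H)-z$ and $P(H-z)$ are $(\epsilon,\delta)$-indistinguishable for all $H$ and $z$.

Then, on some input, a node of $P(H)$ has expected degree at least $\frac D5\lfloor 1/(k\epsilon)\rfloor^{k-2}$.

The proof is in Appendix A.1. It leaves open whether we gain by letting a few other nodes change along with $z$, which is what sensitivity measures.

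## 4 Main results

### 4.1 Key intuition

In [7], one round of reweighting suffices. The local Hájek projections of typical data are concentrated, and any other index appears in only a small fraction of the tuples containing a given one. An arbitrary hypergraph has neither property.

We replace concentration by a schedule: weights start small and grow by a factor $R$ per round, and overloaded sets are scaled back. We enforce the second property by capping larger subsets before smaller ones.

Each round multiplies the total influence on an edge by a constant that does not depend on $R$. With $h$ rounds, the loss is $n^{O(1/h)}2^{O(h)}$. The lower bound shows that some compounding over rounds is unavoidable.

### 4.2 The algorithm

Set
$$h=\lceil\sqrt{\log n}\,\rceil,\qquad R=n^{(k-1)/h},\qquad \kappa=2^{k+3},\qquad \Lambda=4\kappa^{kh}.$$

**Algorithm 1: StableCover$(H)$**

1. Set $w_e\leftarrow R^{-h}$ for every edge $e$.
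2. For $t=1,\dots,h$:
   - Set $w\leftarrow Rw$, and record $d_v^t\leftarrow w(\{v\})$ for every node $v$.
   - For $j=k-1,\dots,1$:
     - For each $j$-subset $I$ of an edge, set $\mathrm{wt}(I)\leftarrow\Lambda^{k-j}/\max\{\Lambda^{k-j},w(I)\}$.
     - For each edge $e$, set $w_e\leftarrow w_e\cdot\min_{I\subset e,\,|I|=j}\mathrm{wt}(I)$.
3. Output each node $v$ independently with probability $y_v=\min\{1,\sum_td_v^t\}$.

**Theorem 1.** Algorithm 1 is an $L$-approximation with average sensitivity at most $L$, where $L=\exp(O_k(\sqrt{\log n}))$. It makes $O_k(\sqrt{\log n})$ passes over the edges.

The proof is in Appendix A.2. The minimum rule comes from [7]. Geometric schedules are standard in local covering algorithms [11, 14], and capping subsets is the usual sunflower reduction.

### 4.3 Lower bound

For a small absolute constant $c>0$, let
$$L_n=\exp\!\Big(c\,\big(\log n/\log\log n\big)^{1/4}\Big).$$

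**Theorem 2.** For every $k\ge3$ and all large $n$, there is a random $k$-uniform hypergraph $H$ with $V(H)\subseteq[n]$ such that:

1. $\mathbb E\,\tau(H)\le\mathbb E|V(H)|/L_n$.
2. Any deletion rule that has average sensitivity at most $L_n$, and always leaves maximum degree at most $\sqrt n$, satisfies $\mathbb E|Y(H)|\ge\mathbb E|V(H)|/4$.

A tiny cover exists, yet a stable rule must delete a quarter of the nodes merely to bound the degree.

**Corollary 1.** For $k\ge3$ and large $n$, every vertex cover algorithm has approximation ratio at least $L_n/4$ or average sensitivity at least $L_n$.

**Idea behind the construction.** Linear equations with three variables each can compute a Walsh–Hadamard transform. We turn such a system into a hypergraph and take a tensor power. The input $\xi$ of the transform determines how frequently each type of node appears. Evaluating the transform then gives an exponentially small cover.

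We next build a signed fractional matching whose marginals equal the node frequencies, except for an error on the deep layers of the transform. This error is a linear form in $\xi$ with exponentially small coefficients. By Lemma 1, a stable rule is almost uncorrelated with it. The rule must therefore pay as if the hypergraph had a perfect fractional matching.

Equations with two variables only copy values up to sign, so the construction has no graph analogue. Amplification by graph products is classical [2], and dense orthogonal maps are a familiar obstruction to Lipschitz extension into $\ell_1$ [13]. Appendix A.3 gives the proof.

## 5 Applications

**1. Node privacy.** A projection $P$ is *node-deleting* if it outputs an induced subhypergraph. Aborting counts as deleting every node. We say that $P$ has *overhead $L$ at level $\epsilon$* if $A\circ P$ is $(L\epsilon,\epsilon)$-node-DP for every $\epsilon$-node-DP algorithm $A$.

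**Corollary 2.**

(i) For graphs, some node-deleting projection always outputs an edgeless graph, fixes edgeless inputs, and has overhead $O(1)$ at every level $\epsilon\le1$. This holds even if $A$ is private only on edgeless graphs.

(ii) Let $k\ge3$, let $\epsilon$ be small, and let $n=\lfloor1/\epsilon\rfloor$. Suppose a node-deleting projection always outputs maximum degree at most $\sqrt n$, and fixes each edgeless input with probability at least $9/10$. Then its overhead at level $\epsilon$ is $\exp\big((\log(1/\epsilon))^{1/4-o(1)}\big)$ or more.

The proof is in Appendix A.4. Reading edges as conflicts between records, a filter can remove a promise about pairs at constant cost, but not a promise about triples. In particular, the factor-2 extension theorem of Borgs et al. [5] cannot be realized by filtering records before running the algorithm.

**2. Lipschitz continuous set cover.** In the model of [12], the hypergraph is fixed and its nodes have nonnegative costs. An algorithm has Lipschitz constant $L$ if the cost-weighted indicator of its cover moves by at most $L$ times the change in costs. The change is measured in $\ell_1$ and the movement in the corresponding earth mover's distance.

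The hard inputs of Theorem 2 are induced subhypergraphs $\Gamma[S]$ of one hypergraph $\Gamma$. Give cost 1 to $S$ and cost 0 to all other nodes, and intersect the output with $S$. This gives a deletion rule with the same ratio and with worst-case sensitivity at most $L$. Hence set cover with $n$ sets, in which each element lies in three sets, requires ratio or Lipschitz constant at least $L_n/4$.

**3. History independence.** Maintaining a maximal matching gives a $k$-approximate cover with $O(k^2)$ changes per node update. Suppose instead that the distribution of the cover may depend only on the current hypergraph. Then the expected number of changes bounds the sensitivity. By Corollary 1, a polylogarithmic ratio forces at least $L_n$ expected changes on some update.

## 6 Discussion

Stable vertex cover behaves differently for $k=2$ and $k\ge3$. The best simultaneous bound on approximation and average sensitivity is constant for graphs. For hypergraphs it is super-polylogarithmic and subpolynomial.

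Three questions remain. We have not determined the exponent of $\log n$, which lies between $1/4$ and $1/2$. Theorem 1 concerns average sensitivity, and we have no subpolynomial upper bound for the worst case. Finally, our lower bounds do not cover projections that both drop individual edges and let nodes other than $z$ change, so that form of the question in [1] stays open.

## Roadmap of the appendix

Appendix A.1 proves Proposition 2. Appendices A.2 and A.3 prove Theorems 1 and 2. Appendix A.4 proves Corollary 2.

## A.1 Proof of Proposition 2

Let $M=\lfloor1/(k\epsilon)\rfloor$. Take a rooted tree with $k$ levels. Nodes on the first $k-2$ levels have $M$ children, and nodes on level $k-1$ have $D$ children. Let the edges of $H$ be the $DM^{k-2}$ root-to-leaf paths.

Fix an edge $e$, and let $T$ consist of the siblings of its nodes on levels $2,\dots,k-1$. Then $|T|\le1/\epsilon$, and $H-T$ has only $D$ edges, one of which is $e$. Applying indistinguishability $|T|$ times gives
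$$\Pr[e\in P(H)]\ge \exp(-\epsilon|T|)\cdot\tfrac9{10}-|T|\delta\ge\tfrac15 .$$
Every edge contains the root, so summing over $e$ proves the claim. ∎

## A.2 Proof of Theorem 1

**Loads.** Throughout round $t$ we have $0<w_e\le R^{t-h}\le1$. After step $j$ of a round, every $j$-set has load at most $\Lambda^{k-j}$. Hence, just before step $j$,
$$w(J)\le\Lambda^{k-j-1}\quad\text{for every }(j+1)\text{-set }J. \tag{2}$$

Node loads are at most $n^{k-1}R^{-h}=1$ initially, and at most $\Lambda^{k-1}$ after each round. So $d_v^t\le R\Lambda^{k-1}$. Summing over a smallest cover shows that, when $d^t$ is recorded,
$$\sum_ew_e\le R\Lambda^{k-1}\tau(H). \tag{3}$$

**Approximation.** If an edge is never scaled back, it has weight 1 when $d^h$ is recorded. Otherwise some subset $I$ of it has load greater than 1 in some round $t$, and then $d_v^t\ge1$ for $v\in I$. In both cases the edge contains a node with $y_v=1$. The output is thus always a cover, and by (3) its expected size is at most $hkR\Lambda^{k-1}\tau(H)$.

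**Sensitivity.** Let $w^z$ be the weights in the run on $H-z$, with $w^z_e=0$ when $z\in e$. Put $\delta_e(z)=|w_e^z/w_e-1|$. Multiplying by $R$ does not change $\delta_e(z)$.

**Lemma A.1.** After $s$ capping steps, every edge $e$ satisfies
$$\delta_e(z)\le\kappa^s/\Lambda\ \text{ for } z\notin e,\qquad\sum_z\delta_e(z)\le k\kappa^s .$$

*Proof.* Both bounds hold for $s=0$. Suppose they hold for some $s<kh$, and that the next step caps $j$-sets. For a $j$-set $I$ and $z\notin I$, define
$$m_I=\max\{\Lambda^{k-j},w(I)\},\qquad \eta_I(z)=\frac1{m_I}\sum_{e\supseteq I}w_e\,\delta_e(z).$$

Separate the edges that contain $z$ from those that do not, and use (2). This gives
$$\eta_I(z)\le\frac{\kappa^s}{\Lambda}+\frac{w(I\cup\{z\})}{m_I}\le\frac{2\kappa^s}{\Lambda}\le\frac12 .$$
The second induction hypothesis gives $\sum_{z\notin I}\eta_I(z)\le k\kappa^s$.

In the run on $H-z$, the quantity $m_I$ changes by at most $m_I\eta_I(z)$. So $\mathrm{wt}(I)$ changes by a factor within $1\pm2\eta_I(z)$. A ratio of two minima lies between the smallest and largest of the individual ratios. Since $\delta_e(z)\le1$, the new value of $\delta_e(z)$ for $z\notin e$ is at most
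$$\delta_e(z)+4\max_{I\subset e,\,|I|=j}\eta_I(z).$$

This is at most $9\kappa^s/\Lambda$. For $z\in e$ the value remains 1. Summing over $z$ gives at most $(1+4\cdot2^k)k\kappa^s$. Both factors are at most $\kappa$. ∎

Write $w_e^t$ and $\delta_e^t$ for the values at the time $d^t$ is recorded. By Lemma A.1 and (3),
$$\sum_z\|y(H)-y(H-z)\|_1\le k\sum_t\sum_e w_e^t\sum_z\delta_e^t(z)\le hk^2R\Lambda^{k}\,\tau(H).$$
Finally, $\tau(H)\le|V(H)|$ and $hk^2R\Lambda^k=\exp(O_k(\sqrt{\log n}))$. ∎

## A.3 Proof of Theorem 2

### A.3.1 The construction

For an integer $g$, set
$$q=2^{4g},\quad m=4gq,\quad \ell=\lceil5\log g\rceil,\quad \gamma=\ell^{-1/2},\quad N=g^3\ell,\quad Z=(6m)^N .$$
Then $\log Z=O(g^4\log g)$. Take the largest $g$ with $Z^5\le n$, and let $K=\lfloor n/Z\rfloor$. If $c$ is small enough, then $L_n\le e^{g/10368}$. All $o(1)$ terms refer to $n\to\infty$.

We use a standard bound. If $\xi$ is uniform on $[-1,1]^q$ and $X$ is a linear form in $\xi$ whose coefficient vector has norm $s$, then
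$$\mathbb Ee^X\le e^{s^2/2},\qquad \Pr[X\ge t]\le e^{-t^2/(2s^2)}. \tag{4}$$

**The linear system.** Index $\mathbb R^q$ by $\{0,1\}^{4g}$. Let $B_s$ apply $\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ to bit $s$. These matrices are symmetric, commute, and satisfy $B_s^2=2I$. For $0\le t\le2g$, let
$$U_t=2^{-t}B_1\cdots B_{2t}.$$
Each $U_t$ is orthogonal, with entries in $\{0,\pm2^{-t}\}$.

Take vector variables $a_0,\dots,a_{2g},b_1,\dots,b_{2g}\in\mathbb R^q$ and the equations
$$B_{2t-1}a_{t-1}-b_t=0,\qquad B_{2t}a_t-b_t=0\qquad(1\le t\le2g). \tag{5}$$
For any $a_0$, they are solved by $a_t=U_ta_0$ and $b_t=B_{2t-1}U_{t-1}a_0$.

Let $M$ be the coefficient matrix of (5). It has $m$ rows, each with exactly three nonzero entries, equal to $\pm1$. Column $j$ has $d_j\in\{2,4\}$ nonzero entries, and $\sum_jd_j=3m$.

**The base hypergraph.** Its vertices are the pairs $(j,\sigma)$, where $j$ is a scalar variable and $\sigma=\pm1$. There are at most $6m$ of them. Each row $r$ and sign $s$ gives the edge
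$$\{(j,sM_{rj}):M_{rj}\ne0\}.$$
Call a vertex *deep* if its variable is a coordinate of some $a_t$ with $t>g$.

For $\xi\in[-1,1]^q$, let $\theta(\xi)$ equal $\gamma\xi$ on $a_0$ and zero on all other variables. Define
$$\nu_\xi(j,\sigma)=\frac{d_j+\sigma\theta_j(\xi)}{6m}.$$
This is a probability distribution, and all its values are at least $1/(6m)$.

**The hard input.** A *type* is an $N$-tuple $\mathbf v=(v_1,\dots,v_N)$ of base vertices. An ordered triple of types is *linked* if, in each coordinate, it forms an ordering of a base edge.

The hypergraph $\Gamma$ has $K$ nodes of each type, so at most $n$ nodes in total. Its edges are the $k$-sets whose set of types is exactly a linked triple.

Draw $\boldsymbol\xi=(\xi^1,\dots,\xi^N)$ with independent uniform entries in $[-1,1]$, and put
$$p_{\mathbf v}=\prod_{i=1}^N\nu_{\xi^i}(v_i).$$
Given $\boldsymbol\xi$, include each node of type $\mathbf v$ in $S$ independently with probability $p_{\mathbf v}$. Let $H=\Gamma[S]$. Then $\mathbb E|S|=K$, and for every type,
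$$\mu_{\mathbf v}:=Kp_{\mathbf v}\ge K/Z\ge n^{3/5}/2. \tag{6}$$

### A.3.2 A small cover

**Lemma A.2.** $\mathbb E\,\tau(H)\le Ke^{-g/10368}$.

*Proof.* Let $\lambda=\gamma/(144g)$. Let $\alpha$ be the solution of (5) with $a_0=\lambda\xi$, and set $\psi_\xi(j,\sigma)=\sigma\alpha_j$. Because $M\alpha=0$, these scores sum to zero on every base edge.

Give the type $\mathbf v$ the score $\sum_i\psi_{\xi^i}(v_i)$. Scores then sum to zero on every linked triple, so the nodes with nonpositive score cover $\Gamma$. Using $\mathbf 1[x\le0]\le e^{-x}$ and independence,
$$\mathbb E\,\tau(H)\le K\Big(\mathbb E\sum_v\nu_\xi(v)e^{-\psi_\xi(v)}\Big)^N .$$

The inner sum equals
$$\frac1{3m}\sum_j\big(d_j\cosh\alpha_j-\theta_j\sinh\alpha_j\big).$$
Each $\alpha_j$ is a linear form in $\xi$ with squared coefficient norm at most $2\lambda^2$. By (4), $\mathbb E\cosh\alpha_j\le e^{\lambda^2}\le1+2\lambda^2$. For each of the $q$ coordinates of $a_0$, we have $\mathbb E[\theta_j\sinh\alpha_j]\ge\gamma\lambda/3$.

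The expectation of the inner sum is therefore at most
$$1+2\lambda^2-\frac{\gamma\lambda}{36g}=1-\frac{\gamma^2}{10368\,g^2}.$$
The lemma follows from $N\gamma^2=g^3$. ∎

This proves part 1 of the theorem.

### A.3.3 A signed fractional matching

**Lemma A.3.** For each $\xi$ there is a signed measure $\omega_\xi$ on ordered base edges, of total mass 1, whose three marginals all equal $\nu_\xi(v)(1+\rho_\xi(v))$. Moreover:

(a) $\rho_\xi$ vanishes outside the deep vertices, and $\sum_v\nu_\xi(v)\rho_\xi(v)=0$.

(b) For deep $v$, the value $\nu_\xi(v)$ does not depend on $\xi$. The value $\rho_\xi(v)$ is a linear form in $\xi$, with coefficients at most $2^{-g}$ in absolute value and $\mathbb E\rho_\xi(v)^2\le\gamma^2/(12g^2)$.

(c) $\mathbb E\|\omega_\xi\|_1\le1+e^{-\ell}$.

*Proof.* For $f\in\mathbb R^m$, give mass $(1+sf_r)/(12m)$ to each of the six orderings of the edge $(r,s)$. The total mass is 1, and each marginal at $(j,\sigma)$ is
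$$\frac{d_j+\sigma(M^{\mathsf T}f)_j}{6m}.$$

Let $\beta_t=\min\{1,(2g+1-t)/g\}$ for $1\le t\le2g+1$. In step $t$ of (5), let $f$ equal
$$f^t=\tfrac12\gamma\beta_tB_{2t-1}U_{t-1}\xi$$
on the first block of equations, and $-f^t$ on the second. Then
$$B_{2t-1}f^t=\gamma\beta_tU_{t-1}\xi,\qquad B_{2t}f^t=\gamma\beta_tU_t\xi .$$

Hence $M^{\mathsf T}f$ vanishes on every $b_t$ and equals $\gamma\xi$ on $a_0$. On $a_t$ with $t\ge1$, it equals $\gamma(\beta_{t+1}-\beta_t)U_t\xi$. This is zero for $t\le g$, and is $-(\gamma/g)U_t\xi$ for $t>g$.

So the marginals have the stated form, with $\rho_\xi=0$ off the deep vertices. If $j$ is coordinate $u$ of $a_t$ and $t>g$, then
$$\rho_\xi(j,\sigma)=-\frac{\sigma\gamma\,(U_t\xi)_u}{g\,d_j}.$$
Parts (a) and (b) follow, since the two signs cancel, $d_j\ge2$, and $\mathbb E(U_t\xi)_u^2=1/3$.

For (c), note that $\|\omega_\xi\|_1=\frac1m\sum_r\max\{1,|f_r|\}$. Each $f_r$ has squared coefficient norm at most $\gamma^2/2$. By (4),
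$$\mathbb E\max\{1,|f_r|\}\le1+2\int_1^\infty e^{-t^2/\gamma^2}\,dt\le1+e^{-\ell}. \qquad∎$$

### A.3.4 Every rule pays under the matching

Fix a rule as in part 2 of the theorem, and write $y(S)$ for $y(\Gamma[S])$. Let $Y_{\mathbf v}$ be the number of deleted nodes of type $\mathbf v$, and define
$$F_{\mathbf v}(\boldsymbol\xi)=\mathbb E[Y_{\mathbf v}\mid\boldsymbol\xi]/\mu_{\mathbf v}\in[0,1].$$
This is a smooth function of $\boldsymbol\xi$.

From now on, $\mathbf v$ is a random type drawn from $p$ given $\boldsymbol\xi$. The pairs $(\xi^i,v_i)$ are then independent. Write $F=F_{\mathbf v}(\boldsymbol\xi)$ and $\rho_i=\rho_{\xi^i}(v_i)$. Note that
$$\mathbb EF=\mathbb E|Y(H)|/K. \tag{7}$$

**Lemma A.4.** $\mathbb E\big[F\prod_{i}(1+\rho_i)\big]\ge\frac13-o(1)$.

*Proof.* Fix $\boldsymbol\xi$ and a linked triple. If more than $\sqrt n$ nodes of each of its three types survived, some node would have degree greater than $\sqrt n$. So one of these types, say $\mathbf a$, satisfies $Y_{\mathbf a}\ge n_{\mathbf a}-\sqrt n$, where $n_{\mathbf a}$ counts the nodes of that type in $S$.

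For every type, $\mathbb E[\,|n_{\mathbf a}-\mu_{\mathbf a}|\mid\boldsymbol\xi\,]\le\sqrt{\mu_{\mathbf a}}$. With (6), the sum of the three values $F_{\mathbf a}(\boldsymbol\xi)$ over the triple therefore lies in $[1-\eta,3]$, where $\eta=o(1)$ uniformly.

The signed measure $\Omega=\bigotimes_i\omega_{\xi^i}$ is supported on linked triples and has total mass 1. Its marginals are $p_{\mathbf v}\prod_i(1+\rho_i)$, and its negative part has mass $(\|\Omega\|_1-1)/2$. Integrating the sum over the triple against $\Omega$ gives
$$3\,\mathbb E\Big[F\prod_i(1+\rho_i)\ \Big|\ \boldsymbol\xi\Big]\ge1-\eta-\tfrac32(\|\Omega\|_1-1).$$
By Lemma A.3(c), $\mathbb E\|\Omega\|_1\le(1+e^{-\ell})^N$. This is $1+o(1)$, because $Ne^{-\ell}\le\ell/g^2$. ∎

### A.3.5 A stable rule cannot detect the error

Let $\mathcal F_i$ be generated by $\mathbf v$ and by all $\xi^l$ with $l\ne i$. Put $\phi_i=\mathbb E[\rho_iF\mid\mathcal F_i]$.

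**Lemma A.5.** $|\phi_i|\le1$ and $\mathbb E|\phi_i|\le2^{-g}L_n$.

*Proof.* If $v_i$ is not deep, then $\phi_i=0$. If $v_i$ is deep, then $p_{\mathbf v}$ does not depend on $\xi^i$, so $\xi^i$ is uniform given $\mathcal F_i$. Lemma A.3(b) then gives $|\phi_i|\le1$.

Let $\partial_u$ denote the derivative in $\xi^i_u$. For deep $v_i$, the normalizer $\mu_{\mathbf v}$ is constant in $\xi^i$. Lemma 1 therefore gives
$$\mathbb E|\phi_i|\le\frac{2^{-g}}K\ \mathbb E\sum_u\sum_{\mathbf a}\big|\partial_u\,\mathbb E[Y_{\mathbf a}\mid\boldsymbol\xi]\big|, \tag{8}$$
where $\mathbf a$ ranges over all types.

For a node $x$ of $\Gamma$, let $p_x$ be its inclusion probability. It depends on at most one coordinate of $\xi^i$, and
$$\sum_u|\partial_up_x|\le\frac{\gamma}{2-\gamma}\,p_x\le p_x .$$

The expectation $\mathbb E[Y_{\mathbf a}\mid\boldsymbol\xi]$ is multilinear in the numbers $p_x$. By the chain rule, the double sum in (8) is at most
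$$\sum_xp_x\,\mathbb E\big[\|y(S\cup\{x\})-y(S\setminus\{x\})\|_1\ \big|\ \boldsymbol\xi\big]=\mathbb E\Big[\sum_{x\in S}\|y(S)-y(S\setminus\{x\})\|_1\ \Big|\ \boldsymbol\xi\Big].$$
The bound on average sensitivity makes this at most $L_nK$. ∎

To finish, let $Q_i=\prod_{l<i}(1+\rho_l)$, which is $\mathcal F_i$-measurable. By Lemma A.3(a), (b) and independence,
$$\mathbb EQ_i^2\le\Big(1+\frac{\gamma^2}{12g^2}\Big)^N\le e^{g/12}.$$

We have the telescoping identity $\prod_i(1+\rho_i)-1=\sum_iQ_i\rho_i$. Since $\phi_i^2\le|\phi_i|$, the Cauchy–Schwarz inequality and Lemma A.5 give
$$\Big|\mathbb E\Big[F\prod_i(1+\rho_i)\Big]-\mathbb EF\Big|\le\sum_i|\mathbb E[Q_i\phi_i]|\le N\sqrt{e^{g/12}\,2^{-g}L_n}=o(1).$$

Lemma A.4 and (7) now yield $\mathbb E|Y(H)|\ge(\frac13-o(1))K$. This proves part 2. ∎

## A.4 Proof of Corollary 2

**(i)** Let $y$ be the deletion probabilities of the cover from Proposition 1, with worst-case sensitivity $L=O(1)$. Keep each node $v\in V(H)$ independently with probability $r_v(H)=\max\{0,1-2y_v(H)\}$. Every edge has an endpoint with $r_v=0$, and edgeless inputs are unchanged. Also,
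$$\|r(H)-r(H-z)\|_1\le1+2L .$$

Move the keep probabilities one coordinate at a time, from $r(H)$ down to $\min\{r(H),r(H-z)\}$, and then up to $r(H-z)$. Their support is an independent set throughout.

As a function of one coordinate $r_v$, the probability of any output event of $A$ has the form $(1-r_v)P_0+r_vP_1$. Here $P_0$ and $P_1$ are within a factor $e^\epsilon$ of each other. Its logarithm is therefore $(e^\epsilon-1)$-Lipschitz in $r_v$. The total privacy loss is at most $(e^\epsilon-1)(1+2L)=O(\epsilon)$.

**(ii)** Let $L$ be the overhead. We may assume $L\epsilon\le1$, since otherwise $L>n$. For $s\in\{\pm1\}^n$, let $A_s$ output 1 with probability
$$\frac12+\frac\epsilon8\sum_{v\in V(H)}s_v ,$$
and 0 otherwise. This probability lies in $[3/8,5/8]$ and changes by $\epsilon/8$ between neighbors, so $A_s$ is $\epsilon$-node-DP.

Let $r(H)$ be the vector of probabilities with which the projection keeps each node. Privacy of $A_s\circ P$ gives
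$$\frac\epsilon8\,\big|\langle s,\,r(H)-r(H-z)\rangle\big|\le e^{L\epsilon}-1+\epsilon\le(2L+1)\epsilon .$$
Maximizing over $s$ shows that the deleted set has worst-case sensitivity at most $L'=16L+9$.

Applying (1) with $T$ a smallest cover gives
$$\mathbb E|Y(H)|\le|V(H)|/10+L'\tau(H).$$
If $L'\le L_n/10$, then on the hard input of Theorem 2 the projection deletes at most $\mathbb E|V(H)|/5$ nodes in expectation. This contradicts part 2 of that theorem. Hence $L=\Omega(L_n)$ with $n=\lfloor1/\epsilon\rfloor$. ∎
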